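\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Moduli spaces of metrics with positive isotropic curvature]{A short proof that moduli spaces of metrics with positive isotropic curvature on orientable four-manifolds are path-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cyl}{h_{\mathrm{cyl}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Huang on the path-connectedness of moduli spaces of metrics with positive isotropic curvature. The argument applies to every closed orientable four-manifold that carries such a metric.
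\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. Once $M$ is known to carry a metric satisfying some curvature inequality, one can ask whether any two such metrics can be deformed into each other. For positive scalar curvature, the answer is yes on $S^2$ by Weyl \cite{Weyl}. Up to diffeomorphism, it is also yes on orientable three-manifolds, by Marques \cite{Mar}. In high dimensions even the moduli space can be disconnected \cite{KS}.

In dimension four there is a parallel theory for positive isotropic curvature (PIC), a condition due to Micallef and Moore \cite{MM}. The closed four-manifolds with PIC were classified by Hamilton \cite{Ham97}, Chen and Zhu \cite{CZ}, and Chen, Tang and Zhu \cite{CTZ}, using Ricci flow with surgery. Write $\PIC(M)$ for the space of PIC metrics with the $C^\infty$ topology. Chen and Huang \cite{CH} proved that $\PIC(M)/\Diff(M)$ is path-connected when $M$ is $S^4$, an orientable compact quotient of $S^3\times\R$, or a connected sum of products $S^3/\Gamma_i\times S^1$ with each $\Gamma_i$ trivial or non-cyclic. We give a simpler proof, which needs no restriction on the summands.

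\begin{thm}\label{t1.1}
Let $M$ be a closed connected orientable four-manifold with $\PIC(M)\neq\emptyset$. Then $\PIC(M)/\Diff(M)$ is path-connected. The same holds for the quotient by the orientation-preserving diffeomorphisms.
\end{thm}

Two metrics are \emph{isotopic} if they lie in one path component of $\PIC(M)$. As in \cite{Mar,CH}, we first deform a given metric to a \emph{canonical} one, that is, a conformal connected sum of round and cylindrical pieces (see Section \ref{s3}).

\begin{thm}\label{t1.2}
Every PIC metric on a closed connected four-manifold, orientable or not, is isotopic to a canonical metric.
\end{thm}

We keep the scheme of Marques, which \cite{CH} also follows: run the Ricci flow with surgery of \cite{CTZ}, and undo the surgeries by connected sums, going backwards in time. There are three simplifications.

The main one concerns the regions that the flow discards. In \cite{CH}, a further study of ancient solutions divides the caps into three geometric types. Chains of necks are then straightened by interpolation, and each pair of cap types is treated separately. We instead cut along a maximal family of disjoint necks. Every resulting piece has controlled size and almost nonnegative curvature operator, and the caps that close it up contain a definite amount of positive curvature. The Ricci flow spreads this positivity over the piece, so every piece becomes round. Neither the type nor the topology of a cap enters the argument.

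Second, we work with conformal classes. The connected sum of Micallef and Wang \cite{MW}, for families of orbifolds, then comes from adding a small constant to a conformal factor. Third, we compare two canonical metrics by one application of a theorem of Atiyah, Bott and Milnor \cite{AB}. This replaces the results on diffeomorphisms of space forms and on their mapping tori used in \cite{CH}, and it removes the restriction on $M$.

Several of the devices below are borrowed. The conformal description of PIC is used in \cite{CZ2,CH}, and Bamler and Kleiner \cite{BK} work with conformal classes in a similar way for scalar curvature. The cap of Lemma \ref{cap} follows Hamilton \cite{Ham97}, and its curvature estimate is a variant of \cite[Proposition 5.1]{CH}. Lemma \ref{undo} and Proposition \ref{canon} have counterparts in \cite{Mar,CH}. Maximal families of necks are used to set up surgery in \cite{BBM,Hu}. Lemma \ref{spread} is a quantitative form of Hamilton's strong maximum principle \cite{Ham86}; compare \cite{CKL}. No result proved in \cite{CH} is used.

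Section \ref{s2} constructs connected sums, and Section \ref{s3} defines canonical metrics. Section \ref{s4} treats surgery. Section \ref{s5} states what we need from Ricci flow and deals with regions of high curvature. Theorems \ref{t1.2} and \ref{t1.1} are proved in Sections \ref{s6} and \ref{s7}.

\section{Preliminaries and connected sums}\label{s2}

\subsection{Orbifolds}
An \emph{orbifold} will mean a closed, possibly disconnected four-orbifold with isolated singularities. It is \emph{round} if it is a quotient of a round $S^4$ by a finite group of isometries. In $S^3/\Gamma$ and $B^4/\Gamma$, the group $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$. Estimates on these quotients are made upstairs, so no constant depends on $\Gamma$.

The unit cylinder $S^3\times\R$ has metric $\cyl=ds^2+d\theta^2$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

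\subsection{Positive isotropic curvature}
Let $\Rm$ be the curvature operator, normalized to be the identity on the unit sphere. Let $W$ be its Weyl part and $R$ the scalar curvature. In dimension four, PIC means that on each of $\Lambda^2_\pm$ the two smallest eigenvalues of $W+R/12$ have positive sum \cite{Ham97}. Since $W$ is trace-free on each, this says
\[
\sigma_g:=R-6\lambda_{\max}(W)>0 .
\]
The condition is $C^2$-open. It holds if $\Rm>0$, and on the cylinder, where $\sigma=6$. Under a conformal change,
\[
\sigma_{u^2g}=u^{-3}L_gu,\qquad L_g=-6\Delta_g+\sigma_g .
\]
Call $g$ \emph{admissible} if it is conformal to a PIC metric, that is, if $L_gu>0$ for some smooth $u>0$.

\begin{lem}\label{conf}
Two PIC metrics joined by a path of admissible metrics are isotopic.
\end{lem}

\begin{proof}
Let $g_\mu$, $\mu\in[0,1]$, be the path. A positive solution of $L_{g_\mu}u>0$ remains a solution for nearby $\mu$, and for fixed $\mu$ such solutions form a convex set. A partition of unity in $\mu$ therefore gives a continuous family of positive solutions $u_\mu$ with $u_0=u_1=1$. The isotopy is $u_\mu^2g_\mu$.
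\end{proof}

We call $(X,g)$ and $(X',g')$ \emph{equivalent}, and write $X\approx X'$, if a path of admissible metrics joins $g$ to the pullback of $g'$ by a diffeomorphism. Conformal admissible metrics are equivalent. So are the fibers of a bundle over an interval with continuously varying admissible metrics. For oriented equivalence we require the diffeomorphism to preserve orientation.

\subsection{Connected sums}
Let $(X,g)$ be admissible. Mark distinct points $p_1,q_1,\dots,p_m,q_m$, with $m\ge0$. For each $j$, let $A_j$ be an isometry between the unit tangent spheres $S^3/\Gamma_j$ at $p_j$ and $q_j$.

Near a marked point use geodesic polar coordinates with radius $r=e^{-s}$. On the complement $X^\circ$ of the marked points, choose a metric $\hat g$ that is conformal to $g$ and equals $r^{-2}g$ near these points. Then $\hat g-\cyl\to0$ in $C^2$ as $s\to\infty$. Given large numbers $T_j$, replace $\hat g$ on the ends at $p_j$ and $q_j$ by
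\[
\chi(s-T_j)\,\hat g+(1-\chi(s-T_j))\,\cyl .
\]
Truncate both ends at $s=T_j+3$ and glue them by $A_j$. We call the result a \emph{sum} of $X$. Its conformal class does not depend on the choice of $\hat g$.

\begin{lem}\label{sum}
The sum is admissible when all the $T_j$ are large enough. The threshold can be taken uniform along a continuous path of data $(g,p_j,q_j,A_j)$.
\end{lem}

\begin{proof}
Write a PIC metric on $X$ conformal to $g$ as $v^2\hat g$. Then $L_{\hat g}v>0$, and on the ends $v=O(e^{-s})$ in $C^2$. Since $\sigma_{\hat g}>0$ outside a compact subset of $X^\circ$, for a small constant $a>0$ we have
\[
L_{\hat g}(a+v)=a\sigma_{\hat g}+L_{\hat g}v>0\quad\text{on all of }X^\circ .
\]
On the sum, put $w=a+\chi(s-T_j)v$ on the truncated ends and $w=a+v$ elsewhere. Then $Lw>0$ outside the regions $T_j+1\le s\le T_j+3$. On these regions, as $T_j\to\infty$, the metric tends to $\cyl$ and $w$ tends to $a$ in $C^2$, so $Lw\to6a>0$. Along a path of data, $\hat g$ and $v$ can be chosen continuously (for $v$, as in Lemma \ref{conf}), and all the estimates are uniform.
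\end{proof}

We always take the $T_j$ this large. Sums have the following properties.
\begin{enumerate}
\item[(S1)] The equivalence class of a sum is independent of the $T_j$ and constant along paths of data. This follows from Lemma \ref{sum}. Thus we may replace $X$ by an equivalent orbifold, and slide the regular marked points to any distinct regular points of the same components. In both cases the $A_j$ are carried along by orthonormal frames.
\item[(S2)] The pairs can be summed in stages, in any order. Indeed, the construction is local, so with the same $T_j$ it gives the same conformal class.
\item[(S3)] If $g$ is flat near the marked points, then $\hat g=\cyl$ on the ends. The sum is then the classical conformal one: round balls are removed and their boundaries are glued by M\"obius maps. In particular, attaching a conformally round $S^4$ at one regular point only refills a round hole, so $X\#S^4\approx X$.
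\end{enumerate}

An orbifold is \emph{decomposable} if it is equivalent to a sum of a finite disjoint union of round orbifolds. This holds if and only if it holds for each component.

\begin{lem}\label{closed}
Every sum of a decomposable orbifold is decomposable.
\end{lem}

\begin{proof}
By (S1), we may assume that the orbifold is itself a sum of round ones, and that the new marked points avoid the old gluing regions. (Singular points avoid them automatically.) Now apply (S2).
\end{proof}

\section{Standard metrics and canonical metrics}\label{s3}

The \emph{standard} manifolds are the round $S^4$ and $\mathbb{RP}^4$ and the closed manifolds $(S^3\times\R)/G$ with the metric $\cyl$. Let $H_1,\dots,H_k$, $k\ge0$, be standard manifolds other than $S^4$. Form a sum
\[
S^4\#H_1\#\cdots\#H_k
\]
whose $i$-th pair joins $H_i$ to $S^4$, the \emph{principal sphere}. In doing so, use conformal metrics that are flat near the marked points, as in (S3). A PIC metric is \emph{canonical} if it is conformally diffeomorphic to such a sum.

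\begin{prop}\label{canon}
A connected decomposable manifold is equivalent to a manifold with a canonical metric.
\end{prop}

\begin{proof}
Write the manifold as a sum of round orbifolds. All their singular points are marked, and these are paired with each other. We sum these pairs first.

We use an algebraic fact \cite[Lemmas 5.1 and 5.2]{CTZ}: if the set of points of $S^4$ with nontrivial stabilizer in a finite subgroup of $O(5)$ is finite and nonempty, then it is one antipodal pair. So a singular round orbifold, with its singular points removed, is conformal to an isometric quotient of the cylinder. Choose a conformal metric equal to $e^{-2|s|}\cyl$ for large $|s|$. It is flat near the singular points, and we may take $\hat g=\cyl$. Summing the singular pairs thus produces closed manifolds locally isometric to the cylinder, and these are standard.

It remains to sum standard manifolds at regular points. Each of them is equivalent to a canonical one, by (S3). Add the pairs one at a time, using (S1) and (S2). If a pair joins two canonical components, slide its points to the principal spheres and sum it first. The two spheres merge into one. If a pair lies in one component, attach a new $S^4$ to the principal sphere, slide the pair to antipodal points of the new sphere, and sum it first. As above, this turns the new sphere into a quotient of the cylinder.
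\end{proof}

\section{Surgery}\label{s4}

From now on, closeness is measured in $C^2$. An \emph{$\eps$-band} is an embedded copy of $S^3/\Gamma\times[-4,4]$ on which a constant multiple of the metric is $\eps$-close to $\cyl$. When working on one band we normalize this constant to be $1$.

A \emph{model cap} is an $O(4)$-invariant PIC metric on the closed ball $B^4$ that equals $\cyl$ on a collar $S^3\times[-4,0]$, where $s=-4$ is the boundary. The center of the ball is the \emph{tip}. To \emph{cap} a half of a band is to regard it as the collar of $B^4/\Gamma$ and extend its metric over $B^4/\Gamma$. We use two model caps: the one used for surgery in \cite{CTZ}, which we call $h_0$, and the following one.

\begin{lem}\label{cap}
There is a model cap $h_1$, of constant positive curvature near its tip, with the following property. Given $\eps_0>0$, let $\eps$ be small enough. Then for any $\eta\ge0$, either half of an $\eps$-band with $\Rm\ge-\eta$ can be capped by a metric that is $\eps_0$-close to $h_1$, equals $h_1$ on a fixed ball about the tip, and has $\Rm\ge-2\eta$.
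\end{lem}

\begin{proof}
Choose a smooth function $f(s)$ with $f=0$ for $s\le0$ and $f''>0$ for $s>0$, such that $f'=e^{-1/s}$ for small $s>0$ and $f'=\tanh s$ for large $s$. For any metric $g$,
\begin{equation}\label{e4.1}
e^{-2f}\,\Rm_{e^{-2f}g}=\Rm_g+E\wedge g,\qquad E=\nabla^2f+df\otimes df-\tfrac12|df|^2g .
\end{equation}
Here $E\wedge g$ is the operator on $\Lambda^2$ whose eigenvalues are the pairwise sums of those of $E$.

Put $h_1=e^{-2f}\cyl$ on $s\ge-4$. For large $s$ this is a multiple of the round metric $\cosh^{-2}(s)\,\cyl$, so it closes up smoothly at $s=\infty$. By \eqref{e4.1}, its curvature operator has eigenvalues $e^{2f}f''$ and $e^{2f}(1-f'^2)$. These are positive for $s>0$, so $h_1$ is a model cap.

If $g$ is the metric of the band, cap it by $e^{-2f}(\chi g+(1-\chi)\cyl)$. This equals $h_1$ for $s\ge2$ and tends to $h_1$ as $\eps\to0$. It remains to bound its curvature.

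Let $\Pi$ be the $g$-orthogonal projection of $\Lambda^2$ onto $ds\wedge\Lambda^1$. For small $s>0$ we have $f'=s^2f''$, and hence
\[
\Rm_g=I-\Pi+O(\eps),\qquad E\wedge g=f''\big(\Pi+O(\eps+s^2)\big).
\]
Fix a small $s_1\in(0,1)$. For $0<s\le s_1$ and small $\eps$, the operator $\Rm_g+E\wedge g$ is close to $I-\Pi$. A unit eigenvector $\omega$ for its least eigenvalue therefore has $|\Pi\omega|^2\ge\frac12$, and so $\langle(E\wedge g)\omega,\omega\rangle\ge0$. That eigenvalue is thus at least $\langle\Rm_g\,\omega,\omega\rangle\ge-\eta$. Since $e^{2f}\le2$ here, the bound holds for $s\le s_1$. On the compact part $s_1\le s\le\infty$ the metric $h_1$ has $\Rm>0$, and for small $\eps$ so does the new metric.
\end{proof}

An \emph{$\eps_0$-surgery} consists of cutting along the central slice of an $\eps_0$-band and capping each half by a metric $\eps_0$-close to $h_0$ or to $h_1$.

\begin{lem}\label{undo}
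There is $\eps_0>0$ with the following property. Let $(X^+,g^+)$ be obtained from a PIC orbifold $(X,g)$ by $\eps_0$-surgeries on finitely many disjoint bands. Then $g^+$ has PIC, and $X$ is equivalent to a sum of $X^+$.
\end{lem}

\begin{proof}
Let $\zeta=\chi(|s|)$ on each band and on its two halves in $X^+$, and let $\zeta=1$ on the rest of the caps. For $\mu\in[0,1]$, consider
\[
g+\mu\zeta(\cyl-g)\ \text{ on the bands},\qquad g^++\mu\zeta(h-g^+)\ \text{ on the caps},
\]
where $h$ is the model of the cap in question. For small $\eps_0$ these are isotopies of PIC metrics, and they agree on the common part of $X$ and $X^+$. So we may assume that $g=\cyl$ for $|s|\le1$, and that $g^+$ is rotationally symmetric on the part $s\ge-1$ of each cap.

Sum $X^+$ at the pairs of tips, gluing by the identity of $S^3/\Gamma$. The result is $X$ with each cylinder $\{|s|\le1\}$ replaced by a warped product $dr^2+w(r)^2d\theta^2$, where $w=1$ near both ends. Dividing by $w^2$ makes this a cylinder again, of some other length. Changing that length back to $2$ is a deformation through PIC metrics.
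\end{proof}

We fix this $\eps_0$. We then fix $\eps\in(0,\eps_0)$ small enough for Lemma \ref{cap}, for Theorem \ref{flow}, and for the comparisons of necks in Proposition \ref{pieces}.

\section{Canonical neighborhoods}\label{s5}

\subsection{Ricci flow with surgery}
The Ricci flow preserves PIC, also on orbifolds \cite{Ham97,CTZ}. We quote two more results.

\begin{thm}[Hamilton \cite{Ham86}; see \cite{BW} for orbifolds]\label{ham}
On a connected orbifold with $\Rm>0$, the normalized Ricci flow preserves this condition and converges to a round metric.
\end{thm}

An \emph{$\eps$-neck} is an open set $S^3/\Gamma\times(-\ell,\ell)$, with $\ell\ge1/\eps$, on which a constant multiple of the metric is $\eps$-close to $\cyl$. An \emph{$\eps$-cap} is an open set made of a compact connected core and an $\eps$-neck, whose end $s=-\ell$ is attached to the boundary of the core. A \emph{$C$-canonical neighborhood} of a point $x$ is an $\eps$-neck or $\eps$-cap $U$ such that
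\[
B(x,\varrho)\subset U\subset B(x,2\varrho)\ \text{ for some }\varrho\le CR(x)^{-1/2},
\]
and $C^{-1}R(x)\le R\le CR(x)$ on $U$.

\begin{thm}[Chen, Tang and Zhu {\cite[Section 4]{CTZ}}]\label{flow}
Let $(M,g)$ be a closed PIC four-manifold. There are constants $C,r_0>0$ and a function $\phi$, with $\phi(R)\to0$ as $R\to\infty$, such that the following holds for every $\delta>0$.

There are times $0=t_0<\dots<t_{n+1}$ and Ricci flows $(X_i,g_i(t))$, $t\in[t_i,t_{i+1})$, $0\le i\le n$, of PIC orbifolds, with $(X_0,g_0(0))=(M,g)$. Setting $X_{n+1}=\emptyset$, they satisfy:
\begin{enumerate}
\item[(a)] $\Rm\ge-\phi(R)R$ everywhere.
\item[(b)] If $R(x,t)\ge r_0^{-2}$, then either the component of $x$ has $\Rm>0$ at time $t$, or $x$ has a $C$-canonical neighborhood at time $t$ and $|\partial_tR|\le CR^2$ at $(x,t)$.
\item[(c)] There is a compact domain $\Omega_i\subset X_i$, possibly empty, on a neighborhood of which $g_i(t)$ converges smoothly to a metric $\bar g_i$ as $t\to t_{i+1}$. Its boundary consists of the central slices of disjoint $\delta$-bands of $\bar g_i$. The orbifold $(X_{i+1},g_{i+1}(t_{i+1}))$ is $(\Omega_i,\bar g_i)$ closed up with caps that are $\delta$-close to $h_0$.
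\item[(d)] Each point of $X_i\setminus\Omega_i$ either lies in a component that has $\Rm>0$ at some time, or satisfies $\liminf_{t\to t_{i+1}}R\ge\delta^{-2}$.
\end{enumerate}
\end{thm}

\begin{rem}
This is the existence theorem for the flow with arbitrarily small surgery parameter, with the constants renamed. They can be taken independent of time, because the flow is extinct by time $2/\min R_g$.

Item (a) follows from the pinching assumption of \cite{CTZ}. Let $a_1,c_1$ be the least eigenvalues of the diagonal blocks of $\Rm$ on $\Lambda^2_+\oplus\Lambda^2_-$, and let $b_3$ be the norm of the off-diagonal block. For constants $\rho_0,\Lambda$ depending only on $g$, that assumption gives
\[
a_1+\rho_0,\ c_1+\rho_0\ge R/\Lambda,\qquad b_3\le(1+\vartheta)m,
\]
where $m^2=(a_1+\rho_0)(c_1+\rho_0)$ and $\vartheta=\Lambda/\max\{\log m,2\}$. Hence $\Rm\ge-\rho_0-\vartheta m$, and $R/\Lambda\le m\le R+\rho_0$.

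The first alternative in (b) and (d) is recorded in \cite{CTZ} through its topological consequence, that the component is spherical. Like \cite[Section 6.3]{CH}, we use the form with $\Rm>0$. This is the form in \cite{CZ}, and it is what the orbifold construction gives. The alternative arises only when a blow-up limit is a compact ancient solution, and such solutions have $\Rm>0$ by \cite[Section 3.1]{CTZ}.
\end{rem}

\subsection{Almost nonnegative curvature}

\begin{lem}\label{spread}
For each $K\ge1$ there is $\eta>0$ with the following property. Let $Y$ be a connected PIC orbifold with $|\Rm|\le K$ and $\Rm\ge-\eta$. Suppose that every point is within distance $K$ of a point $p$ such that $\Rm\ge1/K$ on $B(p,1/K)$. Then $Y$ is equivalent to a round orbifold.
\end{lem}

\begin{proof}
By Theorem \ref{ham}, it suffices to show that the Ricci flow of $Y$ has $\Rm>0$ at some time. The positive constants $T,c,c',c''$ below depend only on $K$. The flow exists on an interval $[0,T]$ on which $|\Rm|\le2K$ and distances change by at most a factor of $2$.

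In a moving frame, $(\partial_t-\Delta)\Rm=Q(\Rm)$, where $Q$ is quadratic and takes nonnegative operators to nonnegative ones \cite{Ham86}. Let $\lambda$ be the least eigenvalue of $\Rm$. Then $Q(\Rm)\ge Q(\Rm-\lambda I)-c|\lambda|\ge-c|\lambda|$, so
\begin{equation}\label{e5.1}
(\partial_t-\Delta)\lambda\ge-c|\lambda| .
\end{equation}
As usual, at each point this holds for a smooth function touching $\lambda$ from above.

Fix $p$ as in the statement, and put
\[
z(x,t)=1/K+2Kt/T-d_t(p,x).
\]
Let $\beta$ be smooth and nondecreasing, with $\beta(z)=0$ for $z\le0$, $\beta(z)=e^{-1/z}$ for small $z>0$, and $\beta(z)=1/K$ for $z\ge1/(2K)$. Where $0\le z\le1/(2K)$ we have $1/(2K)\le d_t\le3K$. There the curvature bound and Laplacian comparison give $(\partial_t-\Delta)z\le c'$ and $|\nabla z|=1$, for a smooth function touching $z$ from below (Calabi's trick, applied in an orbifold chart). Elsewhere $\beta(z)$ is locally constant. Hence
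\[
(\partial_t-\Delta)\beta(z)\le c'\beta'-\beta''\le c''\beta .
\]
The last inequality holds because $c'\beta'\le\beta''$ for small $z$. It follows that
\[
\psi=e^{-(c+c'')t}\beta(z)-2\eta e^{2ct}\qquad\text{satisfies}\qquad(\partial_t-\Delta)\psi<-c|\psi| .
\]

At $t=0$ we have $\psi<\lambda$. A first point of contact would contradict \eqref{e5.1}, so $\psi<\lambda$ up to time $T$. If $d_0(p,x)\le K$, then $z(x,T)\ge1/K$, and so
\[
\lambda(x,T)>K^{-1}e^{-(c+c'')T}-2\eta e^{2cT}.
\]
This is positive for small $\eta$, and every $x$ is covered by some choice of $p$.
\end{proof}

\subsection{Regions covered by canonical neighborhoods}

\begin{prop}\label{pieces}
For each $C\ge1$ there is $\eta>0$ with the following property. Let $X$ be a PIC orbifold. Let $D\subset X$ be a compact domain whose boundary, possibly empty, consists of the central slices of disjoint $\eps$-bands. Suppose that every point of $D$ has a $C$-canonical neighborhood in $X$, and that $\Rm\ge-\eta R$ on $D$ and on these bands.

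Extend the given bands, by adding $\eps$-bands contained in $D$, to a maximal disjoint family $\mathcal F$. Cut $D$ along the central slices, and cap all boundary components as in Lemma \ref{cap}. Then every resulting component is equivalent to a round orbifold.
\end{prop}

\begin{proof}
Each band contains a ball whose radius is bounded below in terms of $\max_XR$. So $\mathcal F$ exists and is finite. Let $P$ be a component of $D$ minus the central slices. Take $x\in P$, with canonical neighborhood $U$. We claim that \emph{$P$ is relatively compact in $U$}.

Normalize the neck of $U$ to unit scale, and consider an end of $U$, say $s\to\ell$. The neck has diameter at least $\ell/2$ in $X$, so $\varrho\ge\ell/8>200$. Since $B(x,\varrho)\subset U$, the point $x$ is not in the region $s>\ell-100$. It suffices to find in this region a graph over $S^3/\Gamma$ that misses $P$, because such a graph separates $x$ from the end. Consider the $\eps$-band $N=\{|s-(\ell-50)|\le4\}$.

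Suppose that $N$ meets no member of $\mathcal F$. Then it misses $\partial D$, and by maximality it is not contained in $D$. So it misses $D$, and its central slice will do.

Suppose that $N$ meets some $N'\in\mathcal F$. Comparing $R$ at a common point shows that the two scales nearly agree. So the central slice $S$ of $N'$ lies in $\{|s-(\ell-50)|<20\}$. The axes of $N'$ and of the neck are both close to the eigenline of the least Ricci eigenvalue. Hence $S$ is transverse to $\partial_s$, and its projection to $S^3/\Gamma$ is a covering. The highest points of the fibers form an open and closed subset of $S$, so $S$ is a graph. It misses $P$, and the claim follows.

Since $U$ is connected and noncompact, $\partial P\neq\emptyset$. Now scale so that $R(x)=1$, and let $Y$ be $P$ with its caps. It has PIC by the choice of $\eps_0$. On $P$ and the adjacent bands,
\[
(2C)^{-1}\le R\le2C,\qquad \Rm\ge-2C\eta .
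\]
Taking $\eta\le1$, this bounds $|\Rm|$ on $P$ in terms of $C$. It also bounds the scales of the caps above and below. By Lemma \ref{cap}, $|\Rm|$ is bounded on $Y$ and $\Rm\ge-4C\eta$. Moreover, $\Rm$ has a definite positive lower bound on a ball of definite radius about each tip.

Finally, $\overline P\subset B(x,2C)$, so a shortest path from any point of $P$ to $\partial P$ has length at most $4C$. Such a path stays in $\overline P$. Thus every point of $Y$ is at bounded distance from a tip. So Lemma \ref{spread} applies with $K$ depending only on $C$, provided $\eta$ is small in terms of $C$.
\end{proof}

\section{Proof of Theorem \ref{t1.2}}\label{s6}

Given $(M,g)$, take $C$, $r_0$ and $\phi$ from Theorem \ref{flow}, and then $\eta$ from Proposition \ref{pieces}. Choose $\delta<\frac12\min\{\eps,r_0\}$ so small that $\phi(R)\le\eta$ whenever $R\ge\frac14\delta^{-2}$. Consider the corresponding flow.

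We show by backward induction that each $X_i$ is decomposable. The time need not be specified, since the Ricci flow is an isotopy. The assertion is trivial for $X_{n+1}=\emptyset$. Assume it for $X_{i+1}$, and let $X$ be a component of $X_i$. If $X$ has $\Rm>0$ at some time, Theorem \ref{ham} applies. Suppose that it does not, and let $D$ be the closure of $X\setminus\Omega_i$.

By (b), $|\partial_tR^{-1}|\le C$ wherever $R\ge r_0^{-2}$ in $X$. With (d), this gives
\[
R^{-1}\le\delta^2+C(t_{i+1}-t)\le2\delta^2\quad\text{on }D
\]
for all $t$ close to $t_{i+1}$. For such $t$, the bands along $\partial D$ are $\eps$-bands of $g_i(t)$, and $R\ge\frac14\delta^{-2}$ on them. By (a) and (b), Proposition \ref{pieces} applies to $D\subset(X,g_i(t))$.

For $t$ close to $t_{i+1}$, the tensor $g_i(t)-\bar g_i$ is small on $\Omega_i$. Extend it to a small tensor on $X_{i+1}$ and add it to $g_{i+1}(t_{i+1})$. The new metric is isotopic to $g_{i+1}(t_{i+1})$, equals $g_i(t)$ on $\Omega_i$, and has caps that are $\eps_0$-close to $h_0$.

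Now perform surgery on $(X,g_i(t))$ along the family $\mathcal F$ of Proposition \ref{pieces}. Use the caps just described on the side of $\Omega_i$, and those of Lemma \ref{cap} elsewhere. Each component of the result is equivalent to a component of $X_{i+1}$ or to a round orbifold, so the result is decomposable. By Lemmas \ref{undo} and \ref{closed}, so is $X$. This completes the induction.

Thus $(M,g)$ is decomposable. By Proposition \ref{canon} and Lemma \ref{conf}, $g$ is isotopic to a canonical metric. \qed

\section{Proof of Theorem \ref{t1.1}}\label{s7}

If $M$ is oriented, each summand $H_i$ of a canonical metric is an oriented quotient $(S^3\times\R)/G$. An orientation-preserving isometry of the cylinder that exchanges its ends acts on some slice by an orientation-reversing isometry of $S^3$, and so has a fixed point. Hence $G$ preserves the ends. Identify the cylinder with $\R^4\setminus\{0\}$ by $x=e^s\theta$, choosing coordinates so that the orientation is the usual one. Then $G$ acts by
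\begin{equation}\label{e7.1}
\gamma\cdot x=e^{\tau(\gamma)}\rho(\gamma)x,\qquad\rho:G\to SO(4),\quad\tau:G\to\R .
\end{equation}
The group $\Gamma=\ker\tau$ is finite, consists of all torsion elements of $G$, and acts freely on $S^3$. Also $G=\Gamma\rtimes\langle t\rangle$, with $t$ of infinite order. We can change the sign of $\tau$ by an orientation-preserving change of coordinates, namely by reflecting both factors of the cylinder.

\begin{lem}\label{hopf}
Let $(\rho,\tau)$ and $(\rho',\tau')$ be two such actions of $G$, with $\tau(t),\tau'(t)>0$. If $\rho|_\Gamma$ and $\rho'|_\Gamma$ are conjugate in $SO(4)$, then the quotients are equivalent as oriented manifolds.
\end{lem}

\begin{proof}
We may assume that $\rho=\rho'$ on $\Gamma$. Then $\rho(t)^{-1}\rho'(t)$ lies in the centralizer $Z$ of $\rho(\Gamma)$ in $SO(4)$.

The group $Z$ is connected. If $|\Gamma|\le2$, it is $SO(4)$. Otherwise, by freeness, either $\R^4$ splits into two planes on which $\Gamma$ acts faithfully by rotations, or it is irreducible. In the first case $Z$ is $U(1)^2$ or $U(2)$. In the second it is $U(1)$ or $Sp(1)$ by Schur's lemma, because a finite subgroup of $SO(4)$ acting freely on $S^3$ commutes with a complex structure \cite[Section 4]{Sc}.

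Join $1$ to $\rho(t)^{-1}\rho'(t)$ by a path $z_\mu$ in $Z$. Keep the action of $\Gamma$ fixed, and let $t$ act with rotation $\rho(t)z_\mu$ and translation $(1-\mu)\tau(t)+\mu\tau'(t)$. The quotients form a family of oriented standard manifolds joining the given two.
\end{proof}

We need two classical theorems.

\begin{thm}[Kurosh; see \cite{SW}]\label{kurosh}
Suppose that $G_1*\dots*G_k=G'_1*\dots*G'_l$, where all factors are nontrivial and freely indecomposable. Then $k=l$ and, after reordering, $G_i$ and $G_i'$ are either conjugate or both infinite cyclic.
\end{thm}

\begin{thm}[Atiyah, Bott and Milnor {\cite[Theorem 7.27]{AB}}]\label{ab}
Suppose that a finite group acts smoothly on a homology sphere, fixing two points and acting freely elsewhere. Then its representations on the tangent spaces at these points are isomorphic.
\end{thm}

The next proof adapts the classical use of Theorem \ref{ab} to show that $h$-cobordant lens spaces are isometric.

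\begin{prop}\label{unique}
Let $S^4\#H_1\#\cdots\#H_k$ and $S^4\#H'_1\#\cdots\#H'_l$ be the decompositions of an oriented manifold $M$ given by two canonical metrics. Then $k=l$ and, after reordering, $H_i$ and $H_i'$ are equivalent as oriented manifolds.
\end{prop}

\begin{proof}
A group $\Gamma\rtimes\Z$ with $\Gamma$ finite is freely indecomposable. This is clear for $\Z$, and a nontrivial free product has no nontrivial finite normal subgroup. So van Kampen's theorem and Theorem \ref{kurosh} give $k=l$ and pair off the summands.

Let $H,H'$ be a pair, with common group $G$ acting by $(\rho,\tau)$ and $(\rho',\tau')$. Arrange that $\tau(t),\tau'(t)>0$. By Lemma \ref{hopf}, it suffices to conjugate $\rho'|_\Gamma$ to $\rho|_\Gamma$ in $SO(4)$. If $|\Gamma|\le2$ they are equal, so assume that $|\Gamma|\ge3$. In this case the two free factors are conjugate. We can therefore choose lifts of the punctured summands $H$ and $H'$ to the universal cover $\widetilde M$ that have the same stabilizer $G\subset\pi_1(M)$.

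\emph{Step 1: two embeddings of $\widetilde M$.} For the first canonical metric, $\widetilde M$ is a tree of lifted summands. Each is $S^4$ or $\R^4\setminus\{0\}\subset S^4$ with disjoint round balls removed, and by (S3) they are glued by M\"obius maps. Start from the chosen lift of $H$, and continue its inclusion in $S^4$ across the gluing spheres by these maps. Each new piece lands in the hole to which it is attached. We obtain an orientation-preserving open embedding
\[
\Phi:\widetilde M\to\R^4\setminus\{0\}.
\]
It is equivariant for the action \eqref{e7.1} of $G$, since conformal continuation is unique. In the same way, the second metric gives an embedding $\Phi'$ that is equivariant for $(\rho',\tau')$.

By (S1) we may assume that the hole in $H'$ is so small that it misses some slice. Then the image of $\Phi'$ contains the boundary of a ball $B$ centered at $0$. Put $S=\Phi'^{-1}(\partial B)$. The map $e=\Phi\circ\Phi'^{-1}$ embeds $\partial B$ in $\R^4\setminus\{0\}$, and $e\circ\rho'(\gamma)=\rho(\gamma)\circ e$ for $\gamma\in\Gamma$.

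\emph{Step 2: conjugacy in $O(4)$.} Let $V\subset\R^4$ be the compact region bounded by the sphere $e(\partial B)$. It is invariant under $\rho(\Gamma)$, and it is acyclic by Alexander duality. By the Lefschetz theorem, a nontrivial $\rho(\gamma)$ has a fixed point in $V$. Hence $0$ lies in the interior of $V$.

Thus $V\cup_eB$ is a homology sphere with a smooth action of $\Gamma$, which fixes the two origins and is free elsewhere. The tangent representations are $\rho|_\Gamma$ and $\rho'|_\Gamma$. By Theorem \ref{ab}, there is $A\in O(4)$ with $A\rho'(\gamma)=\rho(\gamma)A$ for all $\gamma\in\Gamma$.

\emph{Step 3: orientation.} The set $\widetilde M\setminus S$ has two components. For large $j$, the sphere $t^jS$ is sent outside $V$ by $\Phi$ and outside $B$ by $\Phi'$. So the same component is the outside for both embeddings, and $e:\partial B\to\partial V$ preserves the boundary orientations. Therefore $e/|e|$ has degree $1$.

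Identifying $\partial B$ with $S^3$, we have two equivariant maps $e/|e|$ and $A$ from $(S^3,\rho')$ to $(S^3,\rho)$. Their degrees are congruent modulo $|\Gamma|$. Indeed, in an invariant triangulation they are equivariantly homotopic on the $2$-skeleton, and $\Gamma$ permutes the oriented $3$-cells freely. So $\det A\equiv1\pmod{|\Gamma|}$. Since $|\Gamma|\ge3$, we get $A\in SO(4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Orient $M$, and let $g,g'\in\PIC(M)$. By Theorem \ref{t1.2} we may assume that both are canonical. By Proposition \ref{unique}, their summands are equivalent in pairs as oriented manifolds.

For connected oriented summands, the choices of marked points and of orientation-reversing gluing isometries form a connected space. So by (S1) the two sums are equivalent as oriented manifolds. By Lemma \ref{conf}, $g$ is isotopic to $\varphi^*g'$ for some orientation-preserving diffeomorphism $\varphi$ of $M$. This isotopy projects to the required path in the moduli space.
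\end{proof}

\begin{rem}
Orientability is used only in this last section. We make no claim about the uniqueness of canonical metrics on non-orientable manifolds, or about the connectedness of $\PIC(M)$ itself.
\end{rem}

\end{document}
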